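# Four points in a ball: the minimal normal curvature of Sⁿ × S¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh and Li proved that the least normal curvature of an immersion of $S^n\times S^1$ into a unit ball of large dimension is $\sqrt{3/2}$. We give a short proof that uses no intrinsic curvature. The constant appears as the circumradius of a regular tetrahedron with edge $2$. The same proof gives the lower bound for every closed manifold of dimension at least three that is not simply connected.

## 1. Introduction

Let $X$ be a closed connected manifold, and let $f:X\to\mathbb B^N$ be a smooth immersion into the closed unit ball of $\mathbb R^N$. Give $X$ the induced metric, and let $A$ be the second fundamental form. Following Gromov [G], set
$$
\mathfrak c(f)=\sup_{|u|=1}|A(u,u)|,\qquad \mathcal C_N(X)=\inf_f\mathfrak c(f).
$$
Equivalently, $\mathfrak c(f)$ is the supremum of $|(f\circ\gamma)''|$ over unit-speed geodesics $\gamma$ of $X$.

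**Theorem 1** (Chodosh–Li [CL, Theorem 1]). *For $n\ge2$ and $N\ge 2n+4$,*
$$\mathcal C_N(S^n\times S^1)=\sqrt{3/2}.$$

### Previous work

The upper bound comes from an explicit map, so the difficulty is the lower bound. The only earlier proof I know is that of [CL], which adapts Petrunin's method for tori [P1]. It has four steps:

1. Estimate the angle between the position vector and the normal space, using the bow lemma and auxiliary comparison curves.
2. Compute the curvature of a conformally changed metric.
3. Show that its sectional curvature is positive when $\mathfrak c(f)<\sqrt{3/2}$, using the Gauss equation, inequalities for $A$ and the angle estimate.
4. Apply the Bonnet–Myers theorem.

Chow and Wan [CW] later proved that a closed orientable three-manifold with $\mathfrak c(f)<\sqrt{3/2}$ is $S^3$. In particular, they obtained the sharp bound for $\mathbb{RP}^3$. They use the argument above together with systolic inequalities and Ricci flow with surgery.

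### What is new

We use none of these four steps, and we prove a stronger lower bound.

**Theorem 2.** *If $\dim X\ge3$ and $X$ is not simply connected, then every immersion $f:X\to\mathbb B^N$ satisfies $\mathfrak c(f)\ge\sqrt{3/2}$.*

Here is the idea. Put $c=\mathfrak c(f)$. The ends of a geodesic of length $\pi/c$ are at least $2/c$ apart in $\mathbb R^N$. A parity argument produces four points joined pairwise by such geodesics. Among four points of the unit ball, some two are at most $\sqrt{8/3}$ apart. Hence $2/c\le\sqrt{8/3}$.

The only tools are the Hopf–Rinow theorem and counting zeros modulo $2$. Theorem 2 includes the bound of [CW] for $\mathbb{RP}^3$. In dimensions at least four, it appears to be new for finite fundamental groups.

Sections 2 and 3 contain the complete proof of Theorems 1 and 2. Section 4 is not needed for them. It gives short proofs of the conformal positivity statements and the sphere theorem of [CL].

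### Sources of ideas

Petrunin [P2] obtained the threshold $\sqrt{4/3}$ from the fact that *three* points of a ball cannot all be far apart. Inequality (1) below is an elementary case of Schur's bow lemma. Treating the ends of a geodesic of fixed length as an antipodal pair goes back to Hopf [Ho]. Lemma 3 is a statement of Borsuk–Ulam type, proved by the standard deformation method; compare [M, §2.2] and [R].

## 2. The lower bound

**Lemma 3.** *Let $\Phi:S^2\times S^1\times[-1,1]\to\mathbb R$ be continuous, with*
$$\Phi(u,v,-1)\le0\le\Phi(u,v,1)\qquad\text{for all }u,v.$$
*Then there is a point $(u,v,t)$ such that $\Phi(\pm u,\pm v,t)=0$ for all four choices of signs.*

*Proof.* The domain of $\Phi$ is a four-sheeted cover of the compact four-manifold
$$Q=\mathbb{RP}^2\times\mathbb{RP}^1\times[-1,1].$$
Let $E\to Q$ be the rank-four vector bundle whose fibre at a point consists of the real functions on its four preimages. A function on the cover is the same thing as a section of $E$. We must show that the section $\Phi$ has a zero. Suppose it has none.

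Compare it with $\Psi=t+u_1+v_1+u_2v_2$, where $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2)$. For signs $\varepsilon,\delta$,
$$
\Psi(\varepsilon u,\delta v,t)=t+\varepsilon\,u_1+\delta\,v_1+\varepsilon\delta\,u_2v_2 .
$$
Thus, in the local frame $1,\varepsilon,\delta,\varepsilon\delta$ of $E$, the section $\Psi$ has components $(t,u_1,v_1,u_2v_2)$. It has exactly one zero in $Q$, namely
$$u=\pm(0,0,1),\qquad v=\pm(0,1),\qquad t=0.$$
This zero is transverse, since $(t,u_1,v_1,u_2)$ are local coordinates there and $v_2\ne0$.

The homotopy $(1-s)\Phi+s\Psi$, $0\le s\le1$, has no zero over $\partial Q$. For $s=0$ this is our assumption. For $s>0$, the sum of its four values is negative at $t=-1$ and positive at $t=1$.

Perturb the homotopy slightly, keeping it equal to $\Psi$ at $s=1$, so that it becomes smooth and transverse to the zero section. It still has no zeros at $s=0$ or over $\partial Q$. Its zero set in $Q\times[0,1]$ is therefore a compact one-manifold with exactly one boundary point. This is impossible. ∎

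*Proof of Theorem 2.* Put $c=\mathfrak c(f)$, which is positive because a ball contains no straight line, and put $\ell=\pi/c$. Let $M$ be the universal cover of $X$. It is a complete Riemannian manifold. Write $d$ for its distance, and write $f$ also for the lifted immersion.

**Step 1: chords.** If $p,q\in M$ are joined by a geodesic of length $L\le2\ell$, not necessarily minimizing, then
$$
|f(p)-f(q)|\ \ge\ \frac2c\sin\frac{cL}2. \tag{1}
$$
Indeed, let $x(s)$, $|s|\le L/2$, be the image of the geodesic, parametrized by arc length. The unit vector $x'$ moves with speed at most $c$, so the angle between $x'(s)$ and $x'(0)$ is at most $c|s|\le\pi$. Hence
$$
|f(p)-f(q)|\ge\int_{-L/2}^{L/2}\langle x'(s),x'(0)\rangle\,ds\ge\int_{-L/2}^{L/2}\cos(cs)\,ds=\frac2c\sin\frac{cL}2 .
$$

Since $X$ is not simply connected, there are distinct points $o,o'\in M$ with $f(o)=f(o')$. Applying (1) to a minimizing geodesic between them shows that $d(o,o')\ge2\ell$.

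**Step 2: a tetrahedron.** Join $o$ to $o'$ by a smooth path $o_t$, $-1\le t\le1$. Since $\dim M\ge3$, there is a linear isometric embedding $I:\mathbb R^3\to T_oM$. Parallel transport gives a continuous family of linear isometric embeddings $J_t:\mathbb R^2\to T_{o_t}M$. For $u\in S^2$ and $v\in S^1$, set
$$
p(u)=\exp_o\big(\tfrac\ell2 Iu\big),\qquad q_t(v)=\exp_{o_t}\big(\tfrac\ell2 J_tv\big),\qquad
\Phi(u,v,t)=d\big(p(u),q_t(v)\big)-\ell .
$$
The point $p(u)$ is within distance $\ell/2$ of $o$, and $q_t(v)$ is within distance $\ell/2$ of $o_t$. By the triangle inequality,
$$\Phi(u,v,-1)\le0,\qquad \Phi(u,v,1)\ge d(o,o')-2\ell\ge0 .$$
Take $(u,v,t)$ from Lemma 3, and consider the four points
$$p(u),\quad p(-u),\quad q_t(v),\quad q_t(-v).$$
Any two of them are joined by a geodesic of length $\ell$. For the first two, and for the last two, this holds by construction. The other four pairs are at distance exactly $\ell$, so it holds by Hopf–Rinow.

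**Step 3: the ball.** Let $x_1,\dots,x_4\in\mathbb B^N$ be the images of these points under $f$. By (1) with $L=\ell$, they are pairwise at least $2/c$ apart. Therefore
$$
\frac{24}{c^2}\ \le\ \sum_{i<j}|x_i-x_j|^2\ =\ 4\sum_i|x_i|^2-\Big|\sum_ix_i\Big|^2\ \le\ 16 ,
$$
so $c^2\ge3/2$. ∎

## 3. The upper bound

We use the map from [CL, (3)]. See [CL, §1] for its origin and for an earlier, similar example of Naitoh. Define
$$
F:S^n\times S^1\to\mathbb C^{n+1}\times\mathbb C=\mathbb R^{2n+4},\qquad
F(y,\theta)=\Big(\sqrt{\tfrac23}\,e^{i\theta}y,\ \sqrt{\tfrac13}\,e^{2i\theta}\Big).
$$
Then $|F|=1$. Let $(y(s),\theta(s))$ be a geodesic of the standard product. Thus $|y'|=\alpha$ and $\theta'=\beta$ are constant, and $y''=-\alpha^2y$. Along this curve,
$$
|F'|^2=\tfrac23(\alpha^2+\beta^2)+\tfrac43\beta^2=\tfrac23(\alpha^2+3\beta^2).
$$
So $F$ is an immersion inducing the product metric $\frac23(g_{S^n}+3\,d\theta^2)$, which has the same geodesics as the standard product. Moreover,
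$$
F''=\Big(\sqrt{\tfrac23}\,e^{i\theta}\big(2i\beta y'-(\alpha^2+\beta^2)y\big),\ -4\beta^2\sqrt{\tfrac13}\,e^{2i\theta}\Big),
$$
and hence
$$
|F''|^2=\tfrac23\big(4\alpha^2\beta^2+(\alpha^2+\beta^2)^2+8\beta^4\big)=\tfrac23(\alpha^2+3\beta^2)^2=\tfrac32|F'|^4 .
$$
Thus $\mathfrak c(F)=\sqrt{3/2}$.

*Proof of Theorem 1.* For $n\ge2$, the manifold $S^n\times S^1$ has dimension at least three and is not simply connected. Theorem 2 gives the lower bound. The map $F$, followed by the inclusion $\mathbb B^{2n+4}\subset\mathbb B^N$, attains it. ∎

## 4. Complements

**Diameter and embeddedness.** Steps 2 and 3 need only a complete manifold of dimension at least three with two points at distance at least $2\ell$. So if $\dim X\ge3$ and $\mathfrak c(f)<\sqrt{3/2}$, then $\operatorname{diam}X<2\pi/\mathfrak c(f)$. By (1), $f$ is then an embedding.

**Surfaces.** Theorem 2 fails in dimension two, since the Veronese $\mathbb{RP}^2$ has $\mathfrak c=\sqrt{4/3}$. Replacing the tetrahedron by a triangle recovers Petrunin's bound $c^2\ge4/3$ for surfaces that are not simply connected [P2].

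Indeed, by Step 1, $M$ contains a minimizing geodesic of length $2\ell$. Let $p$ be its midpoint and $q$ one of its ends. On the unit circle of $T_pM$, the function $u\mapsto d(q,\exp_p\ell u)$ takes the values $0$ and $2\ell$, and hence the value $\ell$. This gives three points joined pairwise by geodesics of length $\ell$. As in Step 3, $12/c^2\le9$.

**The conformal metric.** Section 2 does not produce a metric of positive curvature. That conclusion [CL, Propositions 2 and 14] also has a short proof, in which Taylor's formula replaces the angle estimate, as in the classical Landau–Glaeser inequality.

Extend all tensors complex multilinearly. The *complex sectional curvature* is $K=\operatorname{Rm}(z,w,\bar w,\bar z)$, where $z,w\in T_pX\otimes\mathbb C$ are Hermitian-orthonormal. For real $z,w$ it is the usual sectional curvature.

**Proposition 4.** *Let $g$ be the induced metric and $c=\mathfrak c(f)$.*

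*(a) If $c^2<3/2$, then $e^{-3|f|^2}g$ has positive sectional curvature.*

*(b) If $c^2<4/3$, then $e^{-4|f|^2}g$ has positive complex sectional curvature.*

*Proof.* Put $k=3$ in (a) and $k=4$ in (b). Both $c^2$ and $c$ are less than $k/(k-1)$. Fix $p\in X$, and split $x=f(p)$ into tangent and normal parts, $x=x^\top+x^\perp$.

Let $y(s)$ be the image of the geodesic from $p$ with initial velocity $(k-1)x^\top$. Since $|y|\le1$ and $|y''|\le c|y'|^2$,
$$(|y|^2)''\ge2(1-c)|y'|^2\ge-2(k-1)|x^\top|^2 .$$
Taylor's formula gives
$$
1\ge|y(1)|^2\ge|x|^2+2(k-1)|x^\top|^2-(k-1)|x^\top|^2=|x^\perp|^2+k|x^\top|^2. \tag{2}
$$

Let $z,w$ be Hermitian-orthonormal, and real in case (a). Put
$$a=A(z,\bar z),\qquad b=A(w,\bar w),\qquad m=A(z,\bar w),\qquad h=\tfrac12(a+b).$$
For a unit vector $\zeta=\xi+i\eta$, the vector $A(\zeta,\bar\zeta)=A(\xi,\xi)+A(\eta,\eta)$ has length at most $c$. Taking $\zeta=z$ and $\zeta=w$ gives
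$$\langle a,b\rangle=2|h|^2-\tfrac12(|a|^2+|b|^2)\ge2|h|^2-c^2.$$
Taking $\zeta=(z\pm w)/\sqrt2$ and $\zeta=(z\pm iw)/\sqrt2$ gives $|h\pm\operatorname{Re}m|\le c$ and $|h\pm\operatorname{Im}m|\le c$. Since $m$ is real in case (a), the parallelogram law yields $|m|^2\le(k-2)(c^2-|h|^2)$ in both cases. By the Gauss equation,
$$
K=\langle a,b\rangle-|m|^2\ge k|h|^2-(k-1)c^2 .
$$

For $\psi=-\frac k2|f|^2$ we have $\nabla\psi=-kx^\top$ and $\nabla^2\psi=-k(g+\langle x^\perp,A\rangle)$. Let $\widetilde K$ be the curvature of the same plane for $e^{2\psi}g$. The conformal change formula [L, Theorem 7.30] and (2) give
$$
\begin{aligned}
e^{2\psi}\widetilde K&=K-\nabla^2\psi(z,\bar z)-\nabla^2\psi(w,\bar w)+|d\psi(z)|^2+|d\psi(w)|^2-|\nabla\psi|^2\\
&\ge k|h+x^\perp|^2+k\big(1-|x^\perp|^2-k|x^\top|^2\big)+\big(k-(k-1)c^2\big)>0 .\qquad∎
\end{aligned}
$$

A closed manifold of dimension at least three with positive complex sectional curvature admits a metric of constant positive curvature. This is due to Hamilton [Ha] in dimension three and to Brendle and Schoen [BS, Theorem 3] in higher dimensions.

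If $\dim X\ge2$ and $\mathfrak c(f)<\sqrt{4/3}$, then $X$ is simply connected, by Theorem 2 or the remark on surfaces. With Proposition 4(b), it follows that $X$ is diffeomorphic to the standard sphere. This is the differentiable sphere theorem [CL, Theorem 5].
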